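\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title{Complexity of cut and projection tilings:\\ curved windows and exact asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

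\begin{document}

\maketitle

\begin{abstract}
The complexity $p(r)$ of a cut and projection set with a polytopal window is known to lie between two constant multiples of a power $r^\alpha$. We extend this estimate, with an explicit exponent, to all semialgebraic windows. Among these windows, only polytopal ones can give an aperiodic set of minimal complexity. For every polytopal window, we prove that $p(r)/r^\alpha$ converges and we compute the limit. These results need no Diophantine or genericity assumption. For a semialgebraic window in general position we also find the limit, and we show that it is an upper bound in every position.
\end{abstract}

\section*{Introduction}

The cut and projection method is one of the main sources of models for quasicrystals. One splits $\R^N$ into a physical space of dimension $d$ and an internal space of dimension $n=N-d$. One keeps the lattice points whose internal component falls in a given window, and projects them to the physical space. A simple measure of the order of the resulting pattern is its complexity $p(r)$, the number of different patches of radius $r$.

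Julien~\cite{Jul} showed that $C_1r^\alpha\le p(r)\le C_2r^\alpha$ for almost canonical windows, where $\alpha$ is computed from the stabilizers of the faces of the window. Koivusalo and Walton~\cite[Theorem~6.1]{KW} corrected a step of the proof and extended the result to all convex polytopes. Walton~\cite[Theorem~2.6]{Wal} then treated finite unions of convex polytopes. These theorems require flat faces, and they leave open whether $p(r)/r^\alpha$ converges. This article deals with both points.

We first prove (theorem~\ref{thA}) that $p(r)$ grows like $r^\alpha$ for every semialgebraic window, and we give $\alpha$. This covers balls, cylinders, cones, and windows with both flat and curved pieces. It follows (corollary~\ref{corA}) that if such a window is not polytopal and the pattern has no period, then $p(r)$ grows at least like $r^{d+1}$. The introduction of~\cite{Wal} suggests that complexity $O(r^d)$ should force the window to be polytopal or fractal. Our corollary confirms this for semialgebraic windows. The main difficulty is the lower bound. Translates of a hyperplane are disjoint, whereas translates of a curved hypersurface cross, and many of them can pass through one point.

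We then prove (theorem~\ref{thB}) that for every polytopal window, convex or not,
\[
p(r)=(C+o(1))\,r^\alpha ,
\]
where $C>0$ is a finite alternating sum of volumes. For the octagonal tiling in its standard normalization, $C=32+24\sqrt2$. Finally, theorem~\ref{thC} gives the leading constant for almost every linear image of any semialgebraic window. We do not know whether the limit exists for curved windows in every position.

Precise asymptotics were already known in special cases. For cubic billiards, see~\cite{AMST,Bar,Bed}, and for discrete planes, see~\cite{BV}. For codings of a torus translation, which correspond to $d=1$, Steineder and Winkler~\cite{SW} found the constant for boxes with generic side lengths. Steineder~\cite{Ste} treated polytopes for almost every translation, and found that for convex ones the constant is the volume of the projection body. Theorem~\ref{thC} carries his formula over to curved windows and to any $d$. Polynomial upper bounds for semialgebraic codings appear in~\cite{AK}, and Kaiser~\cite{Kai} used incidence geometry to study polytopal windows in non-Abelian groups.

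Several of our tools are borrowed. The coding of patches by subsets of the window, and the role of stabilizers, come from~\cite{Jul,KW}. The upper bound in theorem~\ref{thA} follows a method of Warren~\cite{War}. Lemma~\ref{incidence} uses a subdivision into cubes, as in the incidence bounds of \L aba and Solymosi~\cite{LS} for well distributed sets. Counting cells by their lowest point is classical for hyperplane arrangements~\cite{GZ}.

\section{Definitions and General Properties}

\subsection{Windows, Patches and Complexity}

Let $\R^N=E\oplus F$, with $d=\dim E\ge1$ and $n=\dim F\ge1$. The components of $w\in\R^N$ are written $\pi_E(w)\in E$ and $w^*\in F$. Put $L=\Z^N$. We assume throughout that $\pi_E$ is injective on $L$ and that $\Gamma=\{z^*:z\in L\}$ is dense in $F$. We give $E$ and $F$ Euclidean structures such that $L$ has covolume one for the product of their volumes. We also fix a compact convex neighborhood $B$ of $0$ in $E$. The symbols $O$, $\gg$ and $\asymp$ refer to $r\to\infty$ unless the context says otherwise.

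A \emph{window} is a non-empty compact semialgebraic set $K\subset F$ which is the closure of its interior. It is \emph{polytopal} if it is a finite union of convex polytopes. A point $x\in F$ is \emph{regular} if $x\notin\partial K+\Gamma$. Almost every point is regular. A regular point defines the Delone set
\[
\cP(x)=\{\pi_E(z): z\in L,\ x+z^*\in K\}.
\]
The \emph{complexity} $p(r)$ is the number of sets $(\cP(x)-y)\cap rB$ with $y\in\cP(x)$. We say that the scheme is \emph{aperiodic} if $L\cap E=\{0\}$.

Let $L_r=\{z\in L:\pi_E(z)\in rB,\ z^*\in K-K\}$. Two regular points $x,x'$ of $K$ belong to the same \emph{$r$-class} if
\[
x+z^*\in K\iff x'+z^*\in K\qquad\text{for all }z\in L_r .
\]
The classes are open in the set of regular points, $x+\Gamma$ is dense, and $\cP(x)-\pi_E(z)=\cP(x+z^*)$. Hence $p(r)$ is the number of $r$-classes. As noted in~\cite{KW}, a class may be spread over several components of $K\setminus\bigcup_{z\in L_r}(\partial K-z^*)$.

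\begin{rem}
Our patches have a marked center, as in~\cite{KW,Wal}. If $B=\{y\in E:\|y\|_1\le1\}$, the pointed complexity of~\cite{Jul} lies between $p(r-c)$ and $p(r+c)$ for some constant $c$. All our results therefore apply to it.
\end{rem}

\begin{lemma}\label{small}
The largest diameter of an $r$-class tends to $0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $x\ne x'$ be points of $K$. Near a point of $K$ where $\langle\cdot,x'-x\rangle$ is maximal, there is a non-empty open set of $y\in\Int K$ with $y+x'-x\notin K$. So some $z\in L$ satisfies $x+z^*\in\Int K$ and $x'+z^*\notin K$. The same $z$ separates all nearby pairs. By compactness, finitely many $z$ separate all pairs with $|x-x'|\ge\eps$.
\end{proof}

\subsection{The Structure of the Boundary}

We use standard facts on semialgebraic sets~\cite{BCR}, in particular the following three. The common zeros of two coprime polynomials on $F$ form a set of dimension at most $n-2$. A semialgebraic set of dimension at most $n-2$ does not disconnect a ball. The number of connected components of the members of a semialgebraic family is bounded; we call this \emph{uniform finiteness}.

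Choose pairwise non-proportional irreducible polynomials $Q_1,\dots,Q_s$ whose signs determine membership in $K$. If $K$ is polytopal, choose them affine. Let $\Sigma$ be the set of points where two of them vanish, or where one vanishes together with its differential. Then $\dim\Sigma\le n-2$. The points of $\partial^\circ K=\partial K\setminus\Sigma$ are called \emph{smooth}. Near a smooth point, $K$ coincides with one of the sets $\{\pm Q_j\ge0\}$, because $K$ is the closure of its interior. Since $\partial K$ disconnects every ball centered on it, the smooth points are dense in $\partial K$.

Let $P_1,\dots,P_m$ be those $Q_j$ which vanish at some smooth point. By density, $\partial K\subset\bigcup_i\{P_i=0\}$.

\begin{definition}
The \emph{singular subspaces} of $K$ are the proper linear subspaces
\[
H_i=\{u\in F: P_i(\cdot+u)=P_i\}=\{u\in F:\partial_uP_i=0\}.
\]
Let $H_i^\perp$ be the space of linear forms vanishing on $H_i$. A sequence $(i_1,\dots,i_k)$, \emph{with repetitions allowed}, is \emph{transverse} if there are linearly independent forms $\ell_j\in H_{i_j}^\perp$, $1\le j\le k$.
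\end{definition}

For a flat face, $H_i$ is the parallel hyperplane. For a circular cylinder it is the direction of the axis, and for a sphere it is $\{0\}$.

\begin{lemma}\label{transverse}
Every transverse sequence extends to one of length $n$. If $(i_1,\dots,i_n)$ is transverse, there are smooth points $y_j$ with $P_{i_j}(y_j)=0$ such that the forms $dP_{i_j}(y_j)$ are independent.
\end{lemma}

\begin{proof}
Suppose $0\ne u\in\bigcap_iH_i$. The line of direction $u$ through a point of $K$ where no $P_i$ vanishes then misses $\partial K$, which is absurd. So the $H_i^\perp$ span the dual of $F$, and the first claim follows.

If $\partial_uP_i$ vanishes at all smooth points of $\{P_i=0\}$, then $P_i$ divides $\partial_uP_i$. Comparing degrees gives $u\in H_i$. So the differentials of $P_i$ at these points span $H_i^\perp$. The second claim follows by multilinearity of the determinant.
\end{proof}

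\subsection{Equidistribution and Stabilizers}

We need a form of the uniform distribution theorem for model sets (see~\cite{Moo}). Let $V$ be a real vector space, let $G=G_0\times\mathbb T$ be the product of a vector space and a torus, and let $\Delta$ be a discrete subgroup of $V\times G$. Let $G_\Delta$ be the closure of the projection of $\Delta$ to $G$.

The projection of $\Delta$ to $V\times G_0$ is discrete, hence a lattice in its linear span $S$. Put $V_\Delta=S\cap V$. Choose a linear map $A:G_0\to V$ with $v-Ay\in V_\Delta$ for all $(v,y)\in S$. The shear $(v,y,\omega)\mapsto(v-Ay,y,\omega)$ sends $\Delta$ to a lattice, that is, a discrete cocompact subgroup, of $V_\Delta\times G_\Delta$. Let $\lambda_\Delta$ be the Haar measure of $V_\Delta\times G_\Delta$ which gives this lattice covolume one. If $\Delta$ is a lattice of $V\times G$ with dense projection to $G$, then $V_\Delta=V$ and $G_\Delta=G$.

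\begin{lemma}\label{equi}
For every continuous compactly supported function $\varphi$ on $V\times G$,
\[
r^{-\dim V_\Delta}\sum_{(v,g)\in\Delta}\varphi(v/r,g)\longrightarrow\int\varphi\,d\lambda_\Delta .
\]
The same holds for a coset $(v_0,g_0)+\Delta$, with $\lambda_\Delta$ translated by $(0,g_0)$.
\end{lemma}

\begin{proof}
The shear and the translation by $v_0$ move the relevant points $(v/r,g)$ by $O(1/r)$. So we may assume that $\Delta$ is a lattice of $V\times G$ with dense projection to $G$. For $r\ge1$, consider
\[
\Phi_r(v',g')=r^{-\dim V}\sum_{(v,g)\in\Delta}\varphi\big((v+v')/r,\,g+g'\big).
\]
The sum has $O(r^{\dim V})$ non-zero terms, uniformly in $(v',g')$. So the $\Phi_r$ are bounded and equicontinuous on the compact group $(V\times G)/\Delta$, and each limit function is $V$-invariant. Since $V+\Delta$ is dense, such a function is constant. It equals the common mean of the $\Phi_r$, which is $\int\varphi\,d\lambda_\Delta$.
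\end{proof}

As usual, the convergence extends to indicator functions of bounded sets with null boundary.

\begin{definition}
For a proper subspace $H$ of $F$, let $\Gamma^H=\Gamma\cap H$ and $L^H=\{z\in L:z^*\in H\}$. Let $W^H$ be the real span of $L^H$, and put
\[
E^H=E\cap W^H,\qquad \alpha(H)=d-\dim E^H=d-\rk L^H+\dim\operatorname{span}\Gamma^H .
\]
\end{definition}

We have $W^H\subset E+H$, so $L\cap W^H=L^H$. As $E+L$ is dense in $\R^N$, no proper rational subspace contains $E$. Hence $\alpha(H)\ge1$.

Fix a linear map $\sigma_H:\R^N\to E/E^H$ which is the quotient map on $E$ and vanishes on $W^H$. Define
\[
\Psi_H:\R^N\to (E/E^H)\times\big(F/\ov{\Gamma^H}\big),\qquad \Psi_H(w)=(\sigma_H(w),[w^*]).
\]
Note that
\begin{equation}\label{sigma}
\sigma_H(w)=[\pi_E(w)]+O(1)\quad\text{when $w^*$ stays in a bounded set.}
\end{equation}

\begin{lemma}\label{quotient}
The group $\Psi_H(L)\simeq L/L^H$ is a lattice, with dense projection to $F/\ov{\Gamma^H}$.
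\end{lemma}

\begin{proof}
The map $\Psi_H$ is onto, so $\Psi_H(L)$ is cocompact. If $\Psi_H(w)=0$, then $w^*\in\operatorname{span}\Gamma^H$, so $w=w_0+e$ with $w_0\in W^H$ and $e\in E$. Now $\sigma_H(w)=0$ gives $e\in E^H$. Thus $L^H\subset\ker\Psi_H\subset W^H$. The quotient map $\R^N\to\R^N/W^H$ therefore factors through $\Psi_H$. The induced continuous map sends $\Psi_H(L)$ injectively onto a lattice of $\R^N/W^H$, so $\Psi_H(L)$ is discrete. Density follows from that of $\Gamma$.
\end{proof}

\begin{lemma}\label{count}
Let $O\subset F$ be bounded, open and non-empty, and let $q=\codim H$. The set
\[
\{z^*+H: z\in L,\ \pi_E(z)\in rB,\ z^*\in O\}\subset F/H
\]
has $\asymp r^{\alpha(H)}$ elements. There is a constant $C$ such that, for each $\eta\in(0,1)$ and all $r\ge r(\eta)$, each cube of a fixed grid of mesh $\eta$ in $F/H$ contains at most $C\eta^qr^{\alpha(H)}$ of them.
\end{lemma}

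\begin{proof}
Both upper bounds follow from~\eqref{sigma} and lemma~\ref{equi}, applied to $\Psi_H(L)$. Indeed, the part of a fixed compact subset of $F/\ov{\Gamma^H}$ which lies over a closed cube has measure $O(\eta^q)$, and finitely many cubes are involved.

By lemma~\ref{equi} applied to $L$, there are $\gg r^d$ admissible points $z$. Two of them with the same image differ by some $w\in L^H$ with $|w|=O(r)$ and $w^*$ bounded. The kernel of $w\mapsto w^*$ on $W^H$ is $E^H$, so $w$ is at bounded distance from $E^H$. There are $O(r^{\dim E^H})$ such $w$, which gives the lower bound.
\end{proof}

\section{Complexity for Semialgebraic Windows}

\subsection{Statement of the Theorem}

\begin{theo}\label{thA}
Let $K$ be a semialgebraic window with singular subspaces $H_1,\dots,H_m$. Put $\alpha_i=\alpha(H_i)$ and
\[
\alpha=\max\{\alpha_{i_1}+\dots+\alpha_{i_n}:(i_1,\dots,i_n)\text{ is transverse}\}.
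\]
There are $C_1,C_2>0$ such that $C_1r^\alpha\le p(r)\le C_2r^\alpha$ for all $r\ge1$.
\end{theo}

For a polytopal window, a transverse sequence has no repetition, and $\alpha$ is the exponent of~\cite{Jul,KW,Wal}.

\begin{cor}\label{corA}
For an aperiodic scheme, $d\le\alpha\le nd$. If $K$ is strictly convex, then $\alpha=nd$. If $K$ is not polytopal, then $\alpha\ge d+1$.
\end{cor}

\begin{proof}
Each $\alpha_i$ is at most $d$, with equality if $H_i=\{0\}$. If $H_i\ne\{0\}$, then $\partial K$ contains a segment. This gives the upper bound and the strictly convex case.

Choose $i$ with $q=\codim H_i$ maximal. The sequence $(i,\dots,i)$ of length $q$ is transverse. Extend it to length $n$, and let $I$ be the set of indices which occur. Then $\bigcap_IH_j=\{0\}$, so $\bigcap_IL^{H_j}=\{0\}$. The spaces $W^{H_j}$ are rational, so $\bigcap_IW^{H_j}=\{0\}$. Hence $\bigcap_IE^{H_j}=\{0\}$ and $\sum_I\alpha_j\ge d$. It follows that $\alpha\ge d+(q-1)\alpha_i\ge d+q-1$. If $q=1$, each $P_j$ is an irreducible polynomial in one linear form and has a real zero. It is then affine, and $K$ is polytopal.
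\end{proof}

A linearly repetitive Delone set has $p(r)=O(r^d)$, since every patch of radius $r$ occurs in one ball of radius $O(r)$. So the characterization of linear repetitivity in~\cite{Wal} accounts for all aperiodic examples with a semialgebraic window.

\subsection{Preliminary Lemmas}

The first lemma produces classes from transverse intersections of translates of $\partial K$. For a smooth point $y$, let $P_y$ be the $P_i$ which vanishes at $y$, and let $\ell_y=dP_y(y)$. Put
\[
\Omega=\{(x,y_1,\dots,y_n)\in\Int K\times(\partial^\circ K)^n:\ \ell_{y_1},\dots,\ell_{y_n}\text{ are independent}\}.
\]
For a linear form $\xi$ on $F$, let $\Omega_\xi$ be the open subset of $\Omega$ where all coordinates of $\xi$ in the basis $(\ell_{y_j})$ are non-zero.

\begin{lemma}\label{lowest}
Let $\Omega_0\subset\Omega_\xi$ be compact. For $r$ large, $p(r)$ is at least the number of points $v$ such that $(v,v+z_1^*,\dots,v+z_n^*)\in\Omega_0$ for some $z_1,\dots,z_n\in L_r$.
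\end{lemma}

\begin{proof}
Given $(v,y_1,\dots,y_n)\in\Omega_0$, let $R_j(w)=\pm P_{y_j}(y_j+w)$, with signs such that $\xi=\sum_jc_j\,dR_j(0)$ and all $c_j>0$. By compactness there is $\eps>0$, depending only on $\Omega_0$ and $\xi$, such that for $|w|<\eps$:
\begin{itemize}
\item $v+w\in K$, and the condition $y_j+w\in K$ is equivalent to one of $\pm R_j(w)\ge0$;
\item if $w\ne0$ and all $R_j(w)\ge0$, then $\xi(w)>0$.
\end{itemize}
For the second point, note that the numbers $dR_j(0)w$ are at least $-O(|w|^2)$, and that one of them has absolute value at least a constant times $|w|$.

Now let $v$ be as in the statement. The open set $\{v+w:\text{all }R_j(w)>0\}$ accumulates at $v$. So does its intersection with some $r$-class $\cC$, as there are finitely many classes. For $r$ large, $\cC$ has diameter less than $\eps$ by lemma~\ref{small}. Whether $x+z_j^*\in K$ does not depend on $x\in\cC$, so $R_j(x-v)\ge0$ on $\ov\cC$. Hence $v$ is the only point of $\ov\cC$ where $\xi$ is minimal, and $v\mapsto\cC$ is injective.
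\end{proof}

We must then show that many of these intersections are distinct. Fix a transverse sequence which realizes $\alpha$. To lighten the notation, call its polynomials $P_1,\dots,P_n$; some of them may be equal. Let $y_1,\dots,y_n$ be given by lemma~\ref{transverse}. Translating $K$, assume $0\in\Int K$. Choose linear coordinates on $F$ with $dP_j(y_j)=dx_j$, and put $\xi=x_1+\dots+x_n$.

Choose a cube $U=(-\delta,\delta)^n$, and then open balls $O_j$ around the $y_j$, so small that
\[
\Omega_0=\ov U\times\prod_{j=1}^n\{y\in\ov U+\ov O_j:P_j(y)=0\}\subset\Omega_\xi
\]
and
\[
\|dP_j-dx_j\|_1\le\tfrac14\ \text{ on }\ov U+\ov O_j,\qquad |P_j|\le\tfrac\delta4\ \text{ on }O_j .
\]
Let $\cF_j$ be a set of representatives modulo $H_j$ of the points $z^*\in O_j$ with $z\in L$ and $\pi_E(z)\in rB$. By lemma~\ref{count}, $m_j:=\Card\cF_j\asymp r^{\alpha_j}$.

For $J\subset\{1,\dots,n\}$ and $t\in\cF_J:=\prod_{j\in J}\cF_j$, define the \emph{$J$-flat}
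\[
X(t)=\{x\in U:P_j(x+t_j)=0\text{ for all }j\in J\}.
\]
When the coordinates outside $J$ are fixed, the map $(x_j)_{j\in J}\mapsto(x_j-P_j(x+t_j))_{j\in J}$ is a contraction from $[-\delta,\delta]^J$ into $[-\delta/2,\delta/2]^J$. So $X(t)$ is the graph of an analytic map over the open cube of the other coordinates. In particular it is connected, and two nested $J$-flats are equal.

For a $J$-flat $X$ and $j\in J$, say that $u\in\cF_j$ \emph{passes through} $X$ if $X\subset X(u)$. Let $k_j(X)$ be the number of such $u$. Exactly $\prod_{j\in J}k_j(X)$ elements of $\cF_J$ define $X$.

\begin{lemma}\label{incidence}
Let $i\in J$ satisfy $\alpha_i=\min_{j\in J}\alpha_j$. For each $\eps>0$ there is $k$ such that, for all large $r$, the proportion of $t\in\cF_J$ with $k_i(X(t))>k$ is at most $\eps$.
\end{lemma}

\begin{proof}
We use induction on $|J|$. Let $J=\{i\}$ and suppose $X(u)=X(u')$. The irreducible polynomials $P_i(\cdot+u)$ and $P_i(\cdot+u')$ vanish on a common hypersurface, so they are proportional. They have the same terms of top degree, so they are equal. Thus $u-u'\in H_i$ and $u=u'$. So $k_i=1$.

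Now let $|J|\ge2$. Choose $j\in J\setminus\{i\}$ with $\alpha_j$ minimal, and put $J_0=J\setminus\{i,j\}$. Note that $m_i=O(m_j)$. The induction hypothesis applies to $(J_0\cup\{i\},i)$ and to $(J_0\cup\{j\},j)$. Let $k_0$ work for both, with the given $\eps$.

Fix $t_0\in\cF_{J_0}$; all constants below are independent of $t_0$. For $l\in\{i,j\}$, call $u\in\cF_l$ \emph{good} if $k_l(X(t_0,u))\le k_0$. Let $X$ range over the distinct flats $X(t_0,t_i,t_j)$. Then
\begin{equation}\label{total}
\sum_Xk_i(X)k_j(X)=m_im_j .
\end{equation}
Let $a(X)$ and $b(X)$ be the numbers of good elements of $\cF_i$ and of $\cF_j$ passing through $X$.

\smallskip\noindent\emph{Step 1: pairs.}
Call $(u,u')\in\cF_l^2$ \emph{proper} if $X(t_0,u)\not\subset X(u')$. A good $u$ is the first term of at most $k_0$ improper pairs. We claim that the two members of a proper pair pass together through at most $M$ flats $X$, where $M$ is a constant.

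Indeed, by analyticity, the semialgebraic set $Y=X(t_0,u)\cap X(u')$ has dimension at most $n-|J|$. Project it to the coordinates outside $J$. Over almost every point, the fiber of $Y$ is finite, and the finitely many distinct analytic graphs $X$ take distinct values. Finite fibers have bounded cardinality by uniform finiteness. This proves the claim.

Counting pairs of good elements of $\cF_j$ and using~\eqref{total}, we obtain
\begin{equation}\label{bsquare}
\sum_Xb(X)^2\le Mm_j^2+k_0\sum_Xb(X)\le Mm_j^2+k_0m_im_j\le C'm_j^2 ,
\end{equation}
where $C'$ depends on $k_0$.

\smallskip\noindent\emph{Step 2: close pairs.}
Let $q=\codim H_i$, and take a grid of mesh $\eta\in(0,1)$ in $F/H_i$. The polynomial $P_i$ is well defined on $F/H_i$. The image $Z$ of its zero set in $\ov U+\ov O_i$ is a compact piece of a smooth hypersurface of $F/H_i$. If $x\in X$, the elements of $\cF_i$ passing through $X$ project into $Z-x$. So they lie over at most $C\eta^{1-q}$ cubes, with $C$ independent of $\eta$.

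By the Cauchy--Schwarz inequality, at least $a(X)^2\eta^{q-1}/C$ ordered pairs of good elements passing through $X$ lie over a common cube. At most $k_0a(X)$ of them are improper. So if
\[
a(X)\ge k_1:=2Ck_0\eta^{1-q},
\]
at least $a(X)^2\eta^{q-1}/(2C)$ of them are proper. On the other hand, lemma~\ref{count} shows that for $r\ge r(\eta)$, at most $C''\eta^qm_i^2$ pairs in $\cF_i^2$ lie over a common cube, with $C''$ independent of $\eta$. By step~1,
\begin{equation}\label{asquare}
\sum_{a(X)\ge k_1}a(X)^2\le 2CC''M\,\eta\,m_i^2 .
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
By \eqref{bsquare}, \eqref{asquare} and the Cauchy--Schwarz inequality, we can fix $\eta$ so small that
\[
\sum_{a(X)\ge k_1}a(X)b(X)\le\eps\,m_im_j .
\]
Put $k=k_1/\eps$. If $a(X)<k_1$ and $k_i(X)>k$, then $a(X)b(X)\le\eps\,k_i(X)k_j(X)$. By~\eqref{total}, the sum of $a(X)b(X)$ over these flats is also at most $\eps\,m_im_j$. So at most $2\eps\,m_im_j$ pairs $(t_i,t_j)$ of good elements satisfy $k_i(X(t_0,t_i,t_j))>k$.

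Now sum over $t_0$. By the choice of $k_0$, the proportion of $t\in\cF_J$ for which $t_i$ or $t_j$ is not good is at most $2\eps$. The lemma follows, with $4\eps$ in place of $\eps$.
\end{proof}

\subsection{Proof of the Theorem}

Since $p$ is non-decreasing and positive, it is enough to consider large $r$.

\medskip\noindent\emph{Lower bound.}
We keep the notation above. Let $t\in\cF_1\times\dots\times\cF_n$, so that $X(t)$ is a point. Fix $i$, put $J=\{j:\alpha_j\ge\alpha_i\}$, and let $t_J$ be the projection of $t$ to $\cF_J$.

For $x\in U$, the $n$ forms $dP_j(x+t_j)\in H_j^\perp$ are a basis of the dual of $F$. Suppose that an element of $H_i^\perp$ has a non-zero coordinate of index $l\notin J$ in this basis. Replacing $l$ by $i$ then gives a transverse sequence whose sum exceeds $\alpha$, which is impossible. So $H_i^\perp$ lies in the span of the $dP_j(x+t_j)$ with $j\in J$. This means that all tangent spaces of $X(t_J)$ lie in $H_i$. Every translate of $P_i$ is therefore constant on the connected manifold $X(t_J)$, and
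\[
k_i(X(t))=k_i(X(t_J)).
\]

We can now apply lemma~\ref{incidence} for each $i$. There is $k$ such that, for large $r$, at least half of the tuples $t$ satisfy $k_i(X(t))\le k$ for all $i$. These tuples define at least $\frac12k^{-n}m_1\cdots m_n\gg r^\alpha$ distinct points. Lemma~\ref{lowest} gives $p(r)\gg r^\alpha$.

\medskip\noindent\emph{Upper bound.}
We return to the full list $P_1,\dots,P_m$. Consider the polynomials $R=P_i(\cdot+z^*)$ with $z\in L_r$, and call $i$ the type of $R$. By lemma~\ref{count}, there are $O(r^{\alpha_i})$ polynomials of type $i$.

In each $r$-class, choose a point where no $R$ vanishes. Choose numbers $\eps_R>0$ smaller than the values of $|R|$ at these points. By Sard's theorem, we can do this so that for every subfamily $\mathcal J$ and all signs, $(\pm\eps_R)_{R\in\mathcal J}$ is a regular value of the map $(R)_{R\in\mathcal J}$. The set $\{x:|R(x)|\ge\eps_R\text{ for all }R\}$ misses $\partial K-z^*$ for all $z\in L_r$. So the chosen points lie in distinct components of this set.

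Let $Z$ be a component. Choose $x\in Z$ such that $\mathcal J=\{R:|R(x)|=\eps_R\}$ is maximal for inclusion. Let $Y$ be the component through $x$ of the algebraic set $\{x':R(x')=R(x)\text{ for all }R\in\mathcal J\}$. By maximality, all other inequalities are strict on $Y\cap Z$. So $Y\cap Z$ is open and closed in $Y$, and $Y\subset Z$. Thus $Y$ determines $Z$.

The forms $dR(x)$, $R\in\mathcal J$, are independent, so the types of the members of $\mathcal J$ form a transverse sequence. By lemma~\ref{transverse}, there are $O(r^\alpha)$ possibilities for $\mathcal J$. By uniform finiteness, each gives a bounded number of possibilities for $Y$. Hence $p(r)=O(r^\alpha)$. \qed

\section{Exact Asymptotics for Polytopal Windows}

\subsection{Statement of the Theorem}

In this section $K$ is polytopal. A \emph{facet} is a connected component of $\partial^\circ K$. Each facet is a convex polytope, open in its affine hyperplane. There are finitely many facets, and their closures cover $\partial K$. We put two facets in the same \emph{family} if their affine hyperplanes differ by a translation in $\Gamma$.

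For each family $a$, fix one of these affine hyperplanes $h_a$, and let $H_a$ be its direction. We write $\Gamma^a$, $L^a$, $W^a$, $E^a$, $\sigma_a$, $\Psi_a$ for the objects attached to $H_a$. For each facet $f\in a$, fix $z_f\in L$ with $f+z_f^*\subset h_a$.

\begin{definition}
For a family $a$, we define:
\begin{itemize}
\item the space $E_a=E/E^a$, and the image $B_a$ of $B$ in $E_a$;
\item the quotient $G_a=h_a/\ov{\Gamma^a}$, which is the product of a vector space and a torus once an origin is chosen;
\item the image $D_a$ of $\bigcup_{f\in a}(f+z_f^*)$ in $G_a$;
\item for $x\in h_a+\Gamma$, the points $s_a(x)=\sigma_a(z)\in E_a$ and $\theta_a(x)=[x+z^*]\in G_a$, where $z\in L$ satisfies $x+z^*\in h_a$.
\end{itemize}
\end{definition}

As $z$ is unique modulo $L^a$, the maps $s_a$ and $\theta_a$ are well defined. The map $\theta_a$ is $\Gamma$-invariant. Roughly speaking, $\theta_a(x)$ tells whether a translate of a facet passes through $x$, and $s_a(x)$ tells for which $r$ this first happens.

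For a set $T$ of families, let $E_T$, $B_T$, $G_T$, $D_T$, $s_T$, $\theta_T$ be the products over $a\in T$, and put
\[
X_T=\bigcap_{a\in T}(h_a+\Gamma).
\]
Let $\cT$ be the collection of those $T$ with $\bigcap_{a\in T}H_a=\{0\}$ and $X_T\ne\emptyset$. For $T\in\cT$, we show in lemma~\ref{vertices} that
\[
\Delta_T=\{(s_T(x),\theta_T(x),x):x\in X_T\}\subset E_T\times(G_T\times F)
\]
is a coset of a discrete subgroup, and that its projection to $G_T\times F$ has closure $\ov{\theta_T(X_T)}\times F$. The construction of section~1.3 then gives a subspace $V_T\subset E_T$ and a measure $\lambda_T\otimes\vol$, where $\lambda_T$ is a translated Haar measure on $V_T\times\ov{\theta_T(X_T)}$. We replace $\lambda_T$ by $0$ if $\dim V_T<\alpha$.

\begin{theo}\label{thB}
For every polytopal window $K$,
\[
\lim_{r\to\infty}\frac{p(r)}{r^\alpha}=\vol(K)\sum_{T\in\cT}(-1)^{|T|-n}\,\lambda_T(B_T\times D_T),
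\]
and this limit is positive.
\end{theo}

When the complexity is minimal, the formula becomes elementary.

\begin{cor}\label{corB}
If the scheme is aperiodic and $\alpha=d$, then
\[
\lim_{r\to\infty}\frac{p(r)}{r^d}=\vol(K)\sum_{T\in\cT}(-1)^{|T|-n}\,\Card(X_T/\Gamma)\,\vol\Big(\bigcap_{a\in T}(B+E^a)\Big).
\]
\end{cor}

\subsection{Preliminary Lemmas}

\begin{lemma}\label{vertices}
For $T\in\cT$, the set $\Delta_T$ has the properties stated above. Let $K'\subset F$ and $D'_a\subset G_a$ be bounded sets whose boundaries have Haar measure zero. Then
\[
r^{-\alpha}\Card\{x\in X_T\cap K':s_T(x)\in rB_T,\ \theta_T(x)\in D'_T\}\longrightarrow\vol(K')\,\lambda_T(B_T\times D'_T).
\]
\end{lemma}

\begin{proof}
First let $I\in\cT$ have $n$ elements. For $(y_a)\in\prod_{a\in I}F/\ov{\Gamma^a}$, there is a unique $x\in F$ with $x+y_a\in G_a$ for all $a\in I$. The map $(y_a)\mapsto((x+y_a),x)$ is an isomorphism onto $G_I\times F$, up to a translation. Together with the identity of $E_I$, it sends $\prod_{a\in I}\Psi_a(L)$ onto $\Delta_I$. By lemma~\ref{quotient}, $\Delta_I$ is a coset of a lattice with dense projection to $G_I\times F$. So $V_I=E_I$, whose dimension $\sum_I\alpha(H_a)$ is at most $\alpha$. Moreover $\lambda_I$ is either zero or a Haar measure on the whole of $E_I\times G_I$.

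For any $T\in\cT$, the set $X_T$ is a coset of the group $\bigcap_T(H_a+\Gamma)$, and $s_T$, $\theta_T$ are homomorphisms up to translations. So $\Delta_T$ is a coset of a subgroup. The set $T$ contains some $I$ as above, and $\Delta_T$ projects injectively into $\Delta_I$. Hence the subgroup is discrete, and comparing growth rates in lemma~\ref{equi} gives $\dim V_T\le\dim E_I\le\alpha$. Since $X_T$ and $\theta_T$ are $\Gamma$-invariant, the projection of $\Delta_T$ has closure $\ov{\theta_T(X_T)}\times F$.

By lemma~\ref{equi}, the measures $r^{-\alpha}\sum_{x\in X_T}\delta_{(s_T(x)/r,\theta_T(x),x)}$ converge vaguely to $\lambda_T\otimes\vol$. As $X_T\subset X_I$, the projection of $\lambda_T$ to $E_I\times G_I$ is at most $\lambda_I$. Every $a\in T$ belongs to some such $I\subset T$. So the boundary of $B_T\times D'_T\times K'$ is null for the limit measure, and the result follows.
\end{proof}

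For a facet $f$, let $f^\eps$ be the set of its points at distance more than $\eps$ from all hyperplanes $\{Q_j=0\}$ which do not contain $f$. It is a relatively open convex polytope. In the $\eps$-ball around a point of $f^\eps$, the window is a half-ball. Let $D_a^\eps$ be the image of $\bigcup_{f\in a}(f^\eps+z_f^*)$ in $G_a$. These sets increase to $D_a$ as $\eps$ decreases to $0$.

The sets $D_a$ and $D_a^\eps$ have null boundary. Indeed, $h_a\to G_a$ is a linear projection followed by a covering map, and a linear projection sends open convex polytopes to open convex polytopes.

\begin{lemma}\label{lift}
For each $\eps>0$ there is $c>0$ such that the following holds for all $r>c$, all $x\in K$ and all families $a$.
\begin{enumerate}
\item[(i)] If $x+z^*\in\ov f$ for some $f\in a$ and $z\in L_r$, then
\begin{equation}\label{plus}
x\in h_a+\Gamma,\qquad s_a(x)\in(r+c)B_a,\qquad\theta_a(x)\in\ov{D_a}.
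\end{equation}
\item[(ii)] There are $f\in a$ and $z\in L_r$ with $x+z^*\in f^\eps$, provided that
\begin{equation}\label{minus}
x\in h_a+\Gamma,\qquad s_a(x)\in(r-c)B_a,\qquad\theta_a(x)\in D_a^{2\eps}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), compute $s_a(x)$ and $\theta_a(x)$ with the lattice point $z+z_f$, and use~\eqref{sigma}.

For (ii), note that $f^{2\eps}+\ov{\Gamma^a}=f^{2\eps}+\Gamma^a$, because $f^{2\eps}$ is open in its hyperplane. So there are $f\in a$ and $z_0\in L$ with $x+z_0^*\in f^{2\eps}+z_f^*$. Then $z_0^*$ is bounded. By~\eqref{sigma}, $\pi_E(z_0)\in e+(r-c+c_1)B$ for some $e\in E^a$, where $c_1$ does not depend on $c$.

The image of $E^a$ in the compact torus $W^a/L^a$ is totally bounded. So, to any prescribed accuracy, every $e\in E^a$ is the sum of an element $w\in L^a$ and an element of a fixed finite subset of $E^a$. We can thus find $w\in L^a$ with $|w^*|<\eps$ and $|\pi_E(w)-e|\le c_2(\eps)$. Put $z=z_0-z_f-w$. Then $x+z^*\in f^\eps$, and $\pi_E(z)\in rB$ if $c$ is large enough.
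\end{proof}

Fix a linear form $\xi$ on $F$ which does not vanish identically on $F$ or on any non-zero intersection of the $H_a$. Let $S$ be a set of families with distinct directions. The \emph{chambers} of $S$ are the components of $F\setminus\bigcup_{a\in S}H_a$. A chamber is \emph{positive} if $\xi\ge0$ on it. Let $\mu(S)$ be the number of positive chambers. The next lemma is known~\cite{GZ}.

\begin{lemma}\label{mobius}
On the closure of a positive chamber, $\xi$ vanishes only at $0$. Moreover
\[
\mu(S)=\sum_{T\subset S,\ \bigcap_TH_a=\{0\}}(-1)^{|T|-n}.
\]
\end{lemma}

\begin{proof}
The closure of a chamber contains $\bigcap_SH_a$. If the chamber is positive, this subspace is therefore $\{0\}$, and the closure is a pointed cone. Its extreme rays span intersections of the $H_a$, so $\xi$ is positive on them.

By Zaslavsky's theorem~\cite{Zas}, a finite family of affine hyperplanes has $\sum_T(-1)^{|T|-\codim\bigcap T}$ chambers, where $T$ runs over the subfamilies with non-empty intersection. Apply this to $(H_a)_{a\in S}$ and to its trace on $\{\xi=-1\}$. The trace of $\bigcap_TH_a$ is non-empty exactly when this subspace is non-zero, and it then has the same codimension. The positive chambers are those which miss $\{\xi=-1\}$. Subtracting the two counts gives the formula.
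\end{proof}

\subsection{Proof of the Theorem}

Fix $\eps>0$, and let $c$ be as in lemma~\ref{lift}. For $x\in K$, let $S^+(x)$ and $S^-(x)$ be the sets of families satisfying~\eqref{plus} and~\eqref{minus} respectively. In each of these sets the directions are distinct, since two families with the same direction have disjoint sets $h_a+\Gamma$.

\medskip\noindent\emph{Upper bound.}
Let $\cC$ be an $r$-class, and let $v\in K$ minimize $\xi$ on $\ov\cC$. By lemma~\ref{lift}(i), in a small ball around $v$, the set $\bigcup_{z\in L_r}(\partial K-z^*)$ is contained in $\bigcup_{a\in S^+(v)}(v+H_a)$. So there is a chamber $\kappa$ of $S^+(v)$ such that $\cC$ contains all regular points of $v+\kappa$ near $v$. This chamber is positive, and the pair $(v,\kappa)$ determines $\cC$. By lemma~\ref{mobius},
\begin{align*}
p(r)&\le\sum_{v\in K}\mu(S^+(v))\\
&=\sum_{T\in\cT}(-1)^{|T|-n}\Card\{v\in X_T\cap K:s_T(v)\in(r+c)B_T,\ \theta_T(v)\in\ov{D_T}\}.
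\end{align*}
We saw in the proof of lemma~\ref{vertices} that the boundary of $B_T\times D_T$ is $\lambda_T$-null. That lemma therefore gives
\[
\limsup_{r\to\infty}\frac{p(r)}{r^\alpha}\le\vol(K)\sum_{T\in\cT}(-1)^{|T|-n}\lambda_T(B_T\times D_T).
\]

\medskip\noindent\emph{Lower bound.}
Take $r$ so large that all $r$-classes have diameter less than $\eps$. Let $v\in\Int K$, and let $\kappa$ be a positive chamber of $S^-(v)$. Choose a class $\cC$ such that $\cC\cap(v+\kappa)$ accumulates at $v$. Then $\cC$ lies in the $\eps$-ball around $v$.

By lemma~\ref{lift}(ii), for each $a\in S^-(v)$ there is $z\in L_r$ such that $K-z^*$ meets this ball in a half-ball bounded by $v+H_a$. Hence $\cC\subset v+\kappa$. So $v$ is the only point of $\ov\cC$ where $\xi$ is minimal, and $\cC$ determines both $v$ and $\kappa$. Therefore
\[
p(r)\ge\sum_{v\in\Int K}\mu(S^-(v)).
\]
By lemmas~\ref{mobius} and~\ref{vertices},
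\[
\liminf_{r\to\infty}\frac{p(r)}{r^\alpha}\ge\vol(K)\sum_{T\in\cT}(-1)^{|T|-n}\lambda_T(B_T\times D_T^{2\eps}).
\]
As $\eps\to0$, each term of this finite sum tends to the corresponding term of the upper bound. So the limit exists and has the stated value. It is positive by theorem~\ref{thA}. \qed

\begin{proof}[Proof of corollary~\ref{corB}]
Let $T\in\cT$ and $B'=\bigcap_{a\in T}(B+E^a)$. As in corollary~\ref{corA}, $\bigcap_TE^a=\{0\}$, so $B'$ is a compact convex neighborhood of $0$. Fix $x_0\in X_T$. For $x=x_0-z^*\in K$, we have $\theta_T(x)=\theta_T(x_0)$ and $s_a(x)=[\pi_E(z)]+O(1)$. By lemma~\ref{equi} applied to $L$, the number of $x\in(x_0+\Gamma)\cap K$ with $s_T(x)\in rB_T$ is equivalent to $\vol(K)\vol(B')\,r^d$.

When $|T|=n$, this shows that the Haar measure of the connected group $G_T$ has an atom, so $G_T$ is a point. Hence every $G_a$ is a point, and the conditions on $\theta_a$ are void. By lemma~\ref{vertices}, each $X_T$ has finitely many $\Gamma$-orbits. Summing over them gives $\lambda_T(B_T\times D_T)=\Card(X_T/\Gamma)\vol(B')$.
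\end{proof}

\section{Windows in General Position}

\subsection{Statement of the Theorem}

Let $K$ again be any semialgebraic window, and let $\nu(y)$ be the outer unit normal at a smooth point $y$. Integrating against surface measure, put
\[
\Pi(K)=\frac1{n!}\int_{(\partial^\circ K)^n}\big|\det(\nu(y_1),\dots,\nu(y_n))\big|\,dy_1\cdots dy_n .
\]
For convex $K$, this is the volume of the projection body. We say that $K$ is in \emph{general position} if, whenever $(x,x+\gamma_1,\dots,x+\gamma_n)\in\Omega$ with $\gamma_j\in\Gamma$, the points $x+\gamma_j$ are the only smooth points in $x+\Gamma$.

\begin{theo}\label{thC}
For every aperiodic scheme and every semialgebraic window,
\[
\limsup_{r\to\infty}\frac{p(r)}{r^{nd}}\le\vol(B)^n\vol(K)\,\Pi(K).
\]
If $K$ is in general position, then $p(r)/r^{nd}$ converges to the right-hand side. For every $K$ and almost every $g\in GL(F)$, the window $gK$ is in general position.
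\end{theo}

\subsection{Proof of the Theorem}

The map $\Omega\to F^n$, $(x,y_1,\dots,y_n)\mapsto(y_j-x)_j$, is a local diffeomorphism with Jacobian $|\det(\nu(y_1),\dots,\nu(y_n))|$. For a semialgebraic set $\Omega'\subset\Omega$, let $M_{\Omega'}(t)$ be the number of preimages of $t\in F^n$ in $\Omega'$. This function is semialgebraic, bounded by uniform finiteness, and supported in $(K-K)^n$. It is thus Riemann integrable. The area formula gives $\int M_\Omega=n!\vol(K)\Pi(K)$. By lemma~\ref{equi}, for any points $t_z$ with $|t_z-z^*|\le1/r$,
\begin{equation}\label{riemann}
r^{-nd}\sum_{z_1,\dots,z_n\in L_r}M_{\Omega'}(t_{z_1},\dots,t_{z_n})\longrightarrow\vol(B)^n\int M_{\Omega'} .
\end{equation}

\medskip\noindent\emph{Upper bound.}
We use three facts from~\cite[Chapters I and II]{GWPL}. Semialgebraic sets have finite semialgebraic Whitney stratifications, compatible with given semialgebraic subsets. Transverse intersections of Whitney stratifications are Whitney stratifications. In a Whitney stratification of $F$, the closure of a component of a stratum is a union of components of strata.

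Stratify $\partial K$ compatibly with $\Sigma\cap\partial K$, and add the open stratum $F\setminus\partial K$. Choose one point in each $r$-class. Put $t_0=0$. For $z\in L_r\setminus\{0\}$, choose $t_z$ within $1/r$ of $z^*$, and so close to it that each chosen point $x$ has $x+t_z$ and $x+z^*$ in the same component of $F\setminus\partial K$. Then $p(r)$ is at most the number of components $Z$ of $K\setminus\bigcup_z(\partial K-t_z)$.

By Sard's theorem, we may assume that the translates of the stratification by the $-t_z$ are jointly transverse. Their intersections form a Whitney stratification of $F$. By the same theorem, we can choose a linear form $\xi$ with only non-degenerate critical points on each stratum. We may also assume that the finitely many points of $\Omega$ of the form $(v,v+t_{z_1},\dots,v+t_{z_n})$ lie in $\Omega_\xi$.

Let $v$ minimize $\xi$ on $\ov Z$, and let $J=\{z\ne0:v+t_z\in\partial K\}$. By transversality, $|J|\le n$. Since $\ov Z$ is a union of components of strata, $v$ is an isolated critical point of $\xi$ on an intersection of translated strata indexed by $J\cup\{0\}$. By uniform finiteness, a given $J$ allows a bounded number of points $v$, and each of them is adherent to a bounded number of components $Z$. So there are $O(r^{(n-1)d})$ components with $|J|<n$.

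If $|J|=n$, transversality gives $(v,(v+t_z)_{z\in J})\in\Omega$, and this point lies in $\Omega_\xi$. Only one of the $2^n$ local sectors at $v$ then has its minimum at $v$, so $v$ determines $Z$. Hence
\[
p(r)\le\frac1{n!}\sum_{z_1,\dots,z_n\in L_r}M_\Omega(t_{z_1},\dots,t_{z_n})+O(r^{(n-1)d}),
\]
and~\eqref{riemann} gives the upper bound.

\medskip\noindent\emph{Lower bound.}
By Fubini's theorem, there is a form $\xi$ such that $\Omega\setminus\Omega_\xi$ is null. Let $\Omega_0\subset\Omega_\xi$ be compact and semialgebraic. If $K$ is in general position, each point $v$ of lemma~\ref{lowest} comes from at most $n!$ tuples $(z_1,\dots,z_n)$. So
\[
p(r)\ge\frac1{n!}\sum_{z_1,\dots,z_n\in L_r}M_{\Omega_0}(z_1^*,\dots,z_n^*)
\]
for large $r$. Apply~\eqref{riemann}, and let $\Omega_0$ increase to $\Omega_\xi$.

\medskip\noindent\emph{General position.}
Fix distinct $\gamma_0,\dots,\gamma_n\in\Gamma$. Let $\mathcal M$ be the set of affine maps $\phi:F\to F$ such that all the points $y_j=\phi(\gamma_j)$ are smooth and $\ell_{y_1},\dots,\ell_{y_n}$ are independent. Locally, $\mathcal M$ is defined by $n+1$ equations, with differentials $\psi\mapsto\ell_{y_j}(\psi(\gamma_j))$.

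These differentials are independent. Indeed, suppose $\sum_jc_j\ell_{y_j}(\psi(\gamma_j))=0$ for all affine maps $\psi$. Let $u_1,\dots,u_n$ be the basis dual to $\ell_{y_1},\dots,\ell_{y_n}$. Taking $\psi=\chi u_k$, where $\chi$ is any real affine function, we get
\[
c_k\,\chi(\gamma_k)+c_0\,\ell_{y_0}(u_k)\,\chi(\gamma_0)=0\qquad(1\le k\le n).
\]
Since $\gamma_k\ne\gamma_0$, this forces $c_k=0$ and $c_0\ell_{y_0}(u_k)=0$ for all $k$. So $c_0=0$ too.

Thus $\mathcal M$ is a manifold of dimension $(n^2+n)-(n+1)=n^2-1$, and the linear parts of its elements form a null set. If $gK$ is not in general position, then $g^{-1}$ is such a linear part for one of the countably many choices of the $\gamma_j$. \qed

\section{Examples and Applications}

\subsection{The Octagonal Tiling}

Let $N=4$ and $\zeta=e^{i\pi/4}$. The octagonal scheme is the orthogonal splitting with $E\simeq F\simeq\mathbb C$ in which the standard basis $e_0,\dots,e_3$ satisfies $e_j^*=\zeta^j/\sqrt2$ and $\pi_E(e_j)=\zeta^{3j}/\sqrt2$. The canonical window is a regular octagon of area $1+\sqrt2$, with vertices in $\Gamma$. Let $B$ be the unit disc.

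There are four families $a=0,1,2,3$, with $h_a=H_a=\R\zeta^a$. We have $L^0=\langle e_0,e_1-e_3\rangle$, so $E^0=\R$, and by symmetry $E^a=\R\zeta^{3a}$. Thus $\alpha=2$, and corollary~\ref{corB} applies. Each $X_T$ is a group containing $\Gamma$ with finite index. A point $\sum_jx_je_j^*$ with rational $x_j$ lies in $H_a+\Gamma$ exactly when the following two numbers are integers:
\[
\begin{array}{c|c|c|c}
a=0&a=1&a=2&a=3\\ \hline
x_2,\ x_1+x_3&x_3,\ x_0-x_2&x_0,\ x_1-x_3&x_1,\ x_0+x_2
\end{array}
\]
The sets $B+E^a$ are strips of width $2$. This gives:
\[
\begin{array}{l|c|c|c}
T&\text{number of sets }T&\Card(X_T/\Gamma)&\vol\bigcap_T(B+E^a)\\ \hline
\{0,2\},\ \{1,3\}&2&2&4\\
\text{other pairs}&4&1&4\sqrt2\\
\text{triples}&4&1&4\sqrt2-2\\
\{0,1,2,3\}&1&1&8\sqrt2-8
\end{array}
\]
The alternating sum is $16+8\sqrt2$. So the vertex set of the octagonal tiling, with edges of length $1/\sqrt2$, satisfies
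\[
p(r)\sim(32+24\sqrt2)\,r^2 .
\]

Now replace the octagon by a disc of radius $\rho$. By corollary~\ref{corA}, $p(r)\asymp r^4$ for every $\rho$. If $\rho$ is transcendental, no three points of $\Gamma$ lie on a circle of radius $\rho$, so the disc is in general position. Since $\Pi(K)=4\pi\rho^2$, theorem~\ref{thC} then gives $p(r)\sim4\pi^4\rho^4r^4$.

\subsection{The Icosahedral Scheme}

Here $d=n=3$. The space $\Q^6$ has dimension $3$ over $\Q(\sqrt5)$, and $E$ and $F$ are the two real eigenspaces of multiplication by $\sqrt5$. If a proper subspace $H$ is spanned by vectors of $\Gamma$, then $\rk L^H=2\dim H$, so $\alpha(H)=3-\dim H$. For the canonical window we recover $p(r)\asymp r^3$, and for a ball we get $p(r)\asymp r^9$.

Consider finally a solid circular cylinder whose axis and base are parallel to subspaces spanned by vectors of $\Gamma$. The lateral surface has $\alpha_i=2$ and can occur twice in a transverse sequence. Each base has $\alpha_i=1$. Theorem~\ref{thA} gives $p(r)\asymp r^5$.

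\end{document}
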